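\documentclass{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{Resonance spectra from a sudden freeze-out without a choice of the hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{In the single freeze-out model, lowering the hadron mass is shown to act on the spectrum as a heat flow in velocity space, with a remainder that is bounded for all flow fields at once. The spectra of $\Xi$(1530), $\Lambda$(1520) and $\Sigma$(1385) then follow from that of $\Omega$ without a fit. The error in any $p_T$ window is at most 1.1--2.6\% of the primordial yield for every hypersurface orthogonal to the flow, and at most 2.6--5.9\% for every spacelike one. Weaker bounds relate $K^*$(892), $\rho$(770) and $\eta$ to $\phi$. Feed-down is included.}
\maketitle

The single freeze-out model~\cite{BF} obtains hadron {\it multiplicities} from the temperature $T$, the volume $V$ and, out of chemical equilibrium, the factors $\gamma_q$ and $\gamma_s$~\cite{Petran}. The {\it spectra} need one more input, the freeze-out hypersurface with the flow on it. A Hubble-like choice describes many particles in Pb+Pb collisions at the LHC~\cite{BFR}. Begun~\cite{Begun} used it to predict the spectra of $\eta$, $\rho$(770), $\Sigma$(1385), $\Lambda$(1520) and $\Xi$(1530), and found clear differences between equilibrium (EQ) and non-equilibrium (NEQ) with a pion condensate~\cite{BEC}. The baryon predictions, however, changed considerably when the hypersurface was fitted to $\Omega$ instead of pions and kaons. Other forms of the hypersurface were not considered, so this uncertainty remained without a bound.

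Such a bound is now needed. Resonance yields are a standard probe of re-scattering~\cite{TR,PCE}, and ALICE finds the central $\Lambda(1520)/\Lambda$ ratio well below the published EQ and NEQ fits~\cite{A1,A2}. The $p_T$ dependence of this deficit is judged against particular blast-wave and hydrodynamic calculations~\cite{A2}. One would like to know which spectra a sudden freeze-out can give with {\it any} flow.

Several earlier results go in this direction. Borghini and Ollitrault~\cite{BO} showed by a saddle-point argument that the spectra of slow heavy particles scale with $p_T/m$. Guillen and Ollitrault~\cite{GO} fitted an arbitrary distribution of the fluid velocity, using an approximation to the Cooper--Frye formula. Reygers, Kirchner and Mazeliauskas~\cite{RKM} recently related $\eta$ to kaons through a blast-wave fit, and also through one effective flow velocity. In the non-relativistic limit the thermal and collective velocity variances simply add, see e.g.~\cite{Heinz}. The heat equation in relativistic velocity space was used by Suzuki and Biyajima~\cite{SB} as a stochastic model of particle production. Here that equation is derived from the Cooper--Frye formula, with a function of the mass in the role of time. To my knowledge, this relation and its flow-independent error bounds are new.

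Let $T$, $\gamma_q$ and $\gamma_s$ be constant on a hypersurface that is common to the two species being compared. The flow $u^\mu$ is arbitrary, except that it points outwards, $dV\equiv u\cdot d\Sigma>0$. Write
\begin{equation}
d\Sigma^\mu=(u^\mu+w^\mu)\,dV,\qquad w\cdot u=0,\qquad |w|=\sqrt{-w\cdot w},\qquad W=\frac1V\int |w|\,dV .
\end{equation}
Hypersurfaces orthogonal to the flow, including those of~\cite{BFR,Begun}, have $w=0$. Spacelike hypersurfaces have $|w|\le1$. The integral over $dV$ may include an average over events.

The four-velocity $v=p/m$ lies on the unit hyperboloid, which has the invariant measure $dv=d^3v/v^0$ and the Laplacian $\Delta$. For Boltzmann statistics the Cooper--Frye formula~\cite{CF} gives the primordial spectrum, normalized to one, as
\begin{equation}\label{cf}
f_m(v)=\frac1V\int\psi_z(v)\,dV,\qquad
\psi_z=\frac{z}{4\pi K_2(z)}\;v\cdot(u+w)\;e^{-z\,v\cdot u},\qquad z=\frac mT .
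\end{equation}
Take a reference particle of mass $M>m$, and smooth its spectrum, $g_s=e^{s\Delta}f_M$. This means a convolution with the positive normalized kernel $(4\pi s)^{-3/2}(r/\sinh r)\,e^{-s-r^2/4s}$, where $\cosh r=v\cdot v'$~\cite{Davies}. After integration over rapidity and azimuth, $g_s$ depends on $v_T=p_T/m$ only, and solves
\begin{equation}\label{heat}
\frac{\partial g_s}{\partial s}=\frac1{v_T}\frac{\partial}{\partial v_T}\left[v_T\,(1+v_T^2)\,\frac{\partial g_s}{\partial v_T}\right],\qquad
g_0\propto\frac{dN_M}{d^2p_T}\bigg|_{p_T=Mv_T}.
\end{equation}
For a boost-invariant source one keeps a unit interval of space-time rapidity, which turns all yields into $dN/dy$. The amount of smoothing that corresponds to the mass $m$ is
\begin{equation}\label{time}
t=\theta(m/T)-\theta(M/T),\qquad \theta(z)=-\frac13\ln\left(1-\frac3{2z}\right).
\end{equation}
Errors are measured by $\|f\|=\frac12\int|f|\,dv$. For two normalized spectra, $\|f-g\|$ is the largest difference between the fractions of particles that they put in any window.

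{\it The main result} holds for $3T\le m<M$. For every flow and every hypersurface,
\begin{equation}\label{main}
\|f_m-g_t\|\le\delta\equiv(H+WB)\,t,\qquad H=\frac74+\frac{4T}m,\qquad B=0.8\sqrt{\frac MT}+2.4\,\frac Tm .
\end{equation}
If $w=0$, the spectrum is also confined to a band at {\it every} momentum,
\begin{equation}\label{band}
g_t-C\,t\max_{t\le s\le t'}g_s\;\le\;f_m\;\le\;e^{Ht}g_t ,
\end{equation}
where
\begin{equation}
t'=\theta(2m/3T)-\theta(M/T),\qquad
C=7.35\left(1+\frac Tm\right)\exp\left[\left(\frac74+\frac{6T}m\right)t'\right].
\end{equation}
Both statements apply to the three-dimensional spectra and to the $p_T$ spectra. The normalization is the usual thermal ratio,
\begin{equation}\label{norm}
\frac{N_m}{N_M}=\frac{d_m}{d_M}\left(\frac{\gamma_q}{\gamma_s}\right)^{n}\frac{m^2K_2(m/T)}{M^2K_2(M/T)} ,
\end{equation}
where $d$ is the spin degeneracy, $n$ is the number of strange constituents of the reference that are replaced by light ones, and the chemical potentials of the conserved charges are zero.

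The natural references are $\Omega$ for baryons and $\phi$ for mesons, because they receive little feed-down. Baryons and mesons may then freeze out on different hypersurfaces, as found in~\cite{Begun}. A pion condensate enters only through the values of $T$, $\gamma_q$ and $\gamma_s$. The formulas are evaluated in Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{The smoothing parameter and the error bounds at $T=156$~MeV, with the bounds rounded up, and the primordial yields per charge state. EQ means $T=156$~MeV and $\gamma_q=\gamma_s=1$. NEQ means $T=138$~MeV, $\gamma_q=1.63$ and $\gamma_s=2.05$~\cite{BFR}. For $\eta$ the value $n=1$ is taken, and the lower edge of the band is trivial.}
\label{tab}
\begin{tabular}{lccccccc}
\hline
 & reference & $t$ & $\delta$ (\%) & $\delta$ (\%) & $Ct$ (\%) & \multicolumn{2}{c}{$N_m/N_M$}\\
 & & & $W=0$ & $W=1$ & & EQ & NEQ\\
\hline
$\Xi$(1530)     & $\Omega$ & 0.00502 & 1.1 & 2.6 & 4.5 & 2.19 & 1.96\\
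$\Lambda$(1520) & $\Omega$ & 0.00552 & 1.2 & 2.8 & 4.9 & 2.35 & 1.69\\
$\Sigma$(1385)  & $\Omega$ & 0.0115  & 2.6 & 5.9 & 11  & 4.93 & 3.95\\
$K^*$(892)      & $\phi$   & 0.0140  & 3.5 & 6.9 & 16  & 1.88 & 1.66\\
$\rho$(770)     & $\phi$   & 0.0328  & 8.4 & 17  & 41  & 3.42 & 2.64\\
$\eta$          & $\phi$   & 0.0988  & 29  & 56  & --  & 3.30 & 3.82\\
\hline
\end{tabular}
\end{table}

The proof starts from an {\it exact equation} for one fluid cell, valid for all $z>3/2$. Put $c=v\cdot u=\cosh r$ and $x=z(c-1)$. Split $\psi=\psi^0+\psi^1$ into the parts proportional to $v\cdot u$ and to $v\cdot w$, and denote averages with $\psi^0$ by a bar. Differentiation of Eq.~(\ref{cf}), with $d\theta/dz=-1/[z(2z-3)]$, gives
\begin{equation}\label{dz}
\partial_z\psi=-\frac{x-\bar x}{z}\,\psi,\qquad
\partial_\theta\psi=(2z-3)(x-\bar x)\,\psi,\qquad
\bar x=z\frac{K_1(z)}{K_2(z)}+3-z .
\end{equation}
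For constant vectors $a$ and $b$ one has $\Delta(v\cdot a)=3\,v\cdot a$ and $\nabla(v\cdot a)\cdot\nabla(v\cdot b)=(v\cdot a)(v\cdot b)-a\cdot b$ on the hyperboloid. Hence
\begin{equation}
\Delta\psi=\left[x^2+(2z-5)x-5z+3\right]\psi+\frac{2z}c\,\psi^0 .
\end{equation}
Subtracting $\partial_\theta\psi$ and using $2z/c=2z-2x+2x^2/(z+x)$, one obtains
\begin{equation}\label{exact}
\partial_\theta\psi=\Delta\psi-R,\qquad R=(h-\bar h)\,\psi^0+\left[(x-1)^2-A\right]\psi^1 ,
\end{equation}
where
\begin{equation}\label{h}
h=(x-2)^2+\frac{2x^2}{z+x},\qquad \bar h=3z+1-(2z-3)\,\bar x,\qquad A=2z-3+\bar h .
\end{equation}
The constant $\bar h$ is indeed the average of $h$, because $\partial_\theta\psi$, $\Delta\psi$ and the $\psi^1$ term all integrate to zero. In particular, $\bar h>0$ and $A>0$. The choice (\ref{time}) has cancelled all terms of order $z$ in $h-\bar h$. The function $\psi$ is smooth and falls faster than any exponential of $r$, so Duhamel's formula applies,
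\begin{equation}\label{duh}
f_m=g_t-\int_{\theta_M}^{\theta_m}d\theta\;e^{(\theta_m-\theta)\Delta}\,\frac1V\int R\,dV ,
\end{equation}
with $\theta_m=\theta(m/T)$ and $\theta_M=\theta(M/T)$. It remains to bound $R$.

Write $\bar x=3/2+\xi$, so that $\xi\to0$ for $z\to\infty$. The Bessel recurrences give
\begin{equation}\label{ric}
z\,\xi'=\xi^2+(2z+1)\,\xi-\frac{15}4 .
\end{equation}
For $\xi_0=15/(8z+10)$ the difference $D=\xi-\xi_0$ obeys
\begin{equation}
zD'=(\xi+\xi_0+2z+1)\,D-\frac{60z}{(8z+10)^2}.
\end{equation}
The bracket is positive, since $\bar x>0$. If $D\le0$ at some point, then $D$ decreases strictly from there on and cannot tend to zero. Thus $\xi>\xi_0$, and
\begin{equation}\label{hbar}
\bar h=\frac{11}2-(2z-3)\,\xi<\frac74+\frac{165}{16z+20}.
\end{equation}
For $x\le2$ one has $h\ge(x-2)^2+2x^2/(z+2)\ge8/(z+4)$, and for $x\ge2$ one has $h\ge8/(z+2)$. Therefore, for all $x\ge0$,
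\begin{equation}\label{key}
\bar h-h<\frac74+\frac{165}{16z+20}-\frac8{z+4}<\frac74+\frac4z .
\end{equation}
The last step is equivalent to $27z^2-164z+320>0$, which holds because the discriminant is negative.

The first term of $R$ has zero integral, so its norm is the average of $\max(\bar h-h,0)$. By Eq.~(\ref{key}) this is below $H$ for $z\ge m/T$. In the second term, the angular average of $|\psi^1|$ in the rest frame of the cell is $\frac12|w|\tanh r\;\psi^0$. Its norm is therefore at most
\begin{equation}\label{tilt}
\frac{|w|}{4z^2e^zK_2(z)}\int_0^\infty(x^2+2zx)\left[(x-1)^2+A\right]e^{-x}dx
=|w|\,\frac{14+6z+(2z+2)A}{4z^2e^zK_2(z)} .
\end{equation}
By Eq.~(\ref{hbar}) the numerator on the right is below $4z^2+7.5z+32.2$. For the denominator one can use the standard bounds
\begin{equation}\label{bes}
1+\frac{15}{8z}\le\sqrt{\frac{2z}\pi}\,e^zK_2(z)\le1+\frac{15}{8z}+\frac{105}{128z^2}.
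\end{equation}
They follow from Taylor's formula, because the middle expression is the average of $(1+y/2z)^{3/2}$ with the weight $y^{3/2}e^{-y}$. Since $4z+7.5\ge2\sqrt{30z}$, the expression (\ref{tilt}) is below
\begin{equation}
|w|\sqrt{\frac{2z}\pi}\left(1+\frac{32.2}{4z^2+7.5z}\right)\le|w|\left(0.8\sqrt z+\frac{2.4}z\right)\le|w|\,B
\end{equation}
for $m/T\le z\le M/T$. Neither the heat flow nor the integration over rapidity and azimuth increases the norm. Equation~(\ref{duh}) thus proves Eq.~(\ref{main}).

For the {\it band}, set $w=0$. Equations~(\ref{exact}) and (\ref{key}) give $\partial_\theta\psi\le\Delta\psi+H\psi$. The heat kernel is positive, so $e^{-H\theta}e^{(\theta_m-\theta)\Delta}\psi$ does not increase with $\theta$. This proves the upper edge in Eq.~(\ref{band}), in fact for all $m>3T/2$.

For the lower edge, note that $h\le x^2-2x+4\le4e^{x/3}$. Indeed, $(x^2-2x+4)\,e^{-x/3}$ equals 4 at $x=0$, and its only interior maximum, at $x=4+\sqrt6$, is below 3.9. The product $e^{x/3}\psi_z$ is proportional to $\psi_{2z/3}$, and Eq.~(\ref{bes}) bounds the coefficient by $(3/2)^{3/2}(1+1/z)$. Hence
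\begin{equation}
R\le h\,\psi_z\le7.35\,(1+1/z)\,\psi_{2z/3}.
\end{equation}
The average of $\psi_{2z/3}$ over the cells is the spectrum for the mass $2zT/3\ge2m/3$, to which the upper edge already applies. The integrand in Eq.~(\ref{duh}) is then at most $Cg_s$, with
\begin{equation}
s=t+\theta(2z/3)-\theta(z)=t+\frac13\ln\frac{4z-6}{4z-9}.
\end{equation}
The logarithm is positive and decreases with $z$, so $t\le s\le t'$. This bound is linear in $g_s$, and may be integrated over rapidity and azimuth before the maximum over $s$ is taken. The proof of Eq.~(\ref{band}) is complete.

The constant $7/4$ in the upper edge cannot be lowered. For a single cell and $m\to M$ one has $f_m/g_t=1+(\bar h-h)\,t+o(t)$, and at $x=2$ the coefficient tends to $7/4$ for $M/T\to\infty$. In the same limit, the plain $p_T/m$ scaling has the error $\|f_m-f_M\|\simeq0.46\,(M-m)/M$ by Eq.~(\ref{dz}), while $\delta\simeq(7T/8M)(M-m)/M$. The smoothing thus gains a full power of $T/M$.

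As a check, Eq.~(\ref{heat}) implies that $\langle v_T^2\rangle+2/3$ grows as $e^{6s}$. A source at rest has $\langle v_T^2\rangle=2K_3(z)/[zK_2(z)]$, which is 0.233 for $\Omega$ at $T=156$~MeV. The heat flow then gives 0.297 for $\Sigma$(1385), and the exact value is 0.294.

The {\it decays} of heavier states can be added for any spacelike hypersurface, since they commute with the integration over it~\cite{BBF,Fast}. The observed normalized spectrum is $F=\sum_jb_j{\cal D}_jf_{m_j}$. Here $j$ runs over the primordial term and the decay chains, and $m_j$ is the mass of the initial particle. The decay operator ${\cal D}_j$ is positive and preserves the normalization. The fractions $b_j$ add up to one and do not depend on the hypersurface. A finite width is a mixture of masses of the same kind, as long as $m_j\ge3T$.

Parents heavier than the reference need one more estimate. From Eqs.~(\ref{dz}) and (\ref{ric}), the variance of $x$ is $\bar x-z\bar x'=21/4-\xi^2-2z\xi$. It is below $9/4$ for $z\ge5$, because $\xi>\xi_0$. For $|w|\le1$ the function $\psi$ is positive and has the same $x$ distribution as $\psi^0$. The Cauchy--Schwarz inequality then gives
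\begin{equation}\label{var}
\|\partial_z\psi\|\le\frac3{4z},\qquad z\ge5 .
\end{equation}
Let $t_j$ and $\delta_j$ be given by Eqs.~(\ref{time}) and (\ref{main}) for $m_j\le M$, and let $t_j=0$ otherwise. For $M\ge5T$ it follows that
\begin{equation}\label{feed}
\Big\|F-\sum_jb_j{\cal D}_j\,g_{t_j}\Big\|\le\sum_{m_j\le M}b_j\,\delta_j+\frac34\sum_{m_j>M}b_j\ln\frac{m_j}M .
\end{equation}
For example, let $\Lambda$(1520) be fed by $\Sigma$(1775) and $\Sigma$(2030), with branching ratios of 20\% and 15\%~\cite{PDG}. In EQ the three fractions are 0.79, 0.17 and 0.04, and the bound is about 2.3\% for $w=0$. Feed-down only adds particles. The lower limits from Eqs.~(\ref{main}) and (\ref{band}), multiplied by $N_m$, therefore hold for the observed spectrum with any list of resonances.

{\it Quantum statistics} changes a normalized spectrum from a spacelike hypersurface by a factor between $1-\lambda$ and $1/(1-\lambda)$, where $\lambda$ is the fugacity times $e^{-m/T}$. It adds at most $\lambda_m+\lambda_M$ to $\delta$. For both parameter sets in Table~\ref{tab}, $\lambda$ is below $3\cdot10^{-4}$ for the baryons, 1\% for $\phi$, $K^*$ and $\rho$, and 7\% for $\eta$. Similarly, if a fraction $b$ of the reference particles comes from decays, $\delta$ grows by at most $b$.

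One can now compare {\it EQ and NEQ}, allowing each its own hypersurface and requiring only that both give the same $\Omega$ spectrum. Equations~(\ref{exact}) and (\ref{var}) at $T=156$~MeV give $\|\Delta f_\Omega\|<16$ for $w=0$, and $\|\Delta f_\Omega\|<19$ for spacelike hypersurfaces. In addition, $\|g_{s}-g_{s'}\|\le|s-s'|\,\|\Delta f_\Omega\|$. For $\Lambda$(1520) one has $t=0.00552$ in EQ and $t=0.00479$ in NEQ. By the triangle inequality, the two normalized primordial spectra differ by at most 3.4\% for $w=0$, and by at most 6.7\% in the spacelike case. Their normalizations differ by the factor 1.39. Hence, in every $p_T$ window that holds at least half of the NEQ yield, the primordial EQ yield is larger by at least 29\% and 20\%, respectively.

These bounds have limits. They assume a uniform temperature and uniform fugacities, and they leave out viscous corrections and hard production. The band (\ref{band}) is proved for $w=0$ only. The bound for $\eta$ is too weak to separate the models. Experimental errors of the reference spectrum must be added, although the smoothing does not increase their norm. A comparison with the measured points is not made here.

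In conclusion, once the $\Omega$ spectrum is given, the single freeze-out model has almost no freedom left in the shapes of the $\Sigma$(1385), $\Lambda$(1520) and $\Xi$(1530) spectra. The same is true, less accurately, for $K^*$(892) and $\rho$(770) once $\phi$ is given. The difference between EQ and NEQ lies mainly in the normalization, and no choice of the hypersurface removes it. A measured deviation beyond the bound (\ref{feed}) excludes a common sudden freeze-out with the given thermal parameters for all flow profiles at once.

\end{document}
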